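\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Bochner formula for area contracting maps on nonspin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp Bochner formula for the energy $\int\sum_{i\neq j}\lambda_i\lambda_j$, where the $\lambda_i$ are the singular values of the differential of a map.
This energy is not convex and it measures the dilation of areas, yet the only curvature of the domain in the formula is the Ricci curvature.
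Without spinors, we also prove Llarull's inequality in its trace norm form for stationary immersions into spheres, in every dimension and codimension.
In dimension at least three, equality characterizes the Gauss maps of convex hypersurfaces.
Finally, we show that any counterexample to the area version of Llarull's inequality on a nonspin manifold could be improved to first order, at an explicit rate, by a deformation enlarging the metric.
The area version itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds for scalar curvature restrict the maps from a manifold to the round sphere.
On spin manifolds, the Dirac operator gives restrictions that involve only the dilation of \emph{areas}.
This is the basis of area-enlargeability in the sense of Gromov and Lawson~\cite{GL83}, and of the sharp theorem of Llarull~\cite{Ll98} and its extensions~\cite{GS02,Li10}.
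Minimal hypersurfaces need no spin structure, but they naturally give restrictions on the dilation of \emph{lengths}.
Cecchini and Schick~\cite{CS21} used them to obstruct positive scalar curvature on enlargeable nonspin manifolds, and they pointed out the difficulty of passing from lengths to areas.

For lengths, the sharp statement is now known without the spin condition.
It is due to Cecchini, Wang, Xie and Zhu~\cite{CWXZ} in dimension four, and to Wang, Wang, Xie and Zhu~\cite{WWXZ} in all dimensions.
The latter paper records that the area version is open in dimensions at least four.

This paper is concerned with that problem.
We begin by fixing notation.
Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension $m\geq2$, and all data are smooth.
For a map $f\colon M\to N$ to a Riemannian manifold, let $\lambda_1\geq\dots\geq\lambda_m\geq0$ be the singular values of $df$, and set
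\[
 P(df)\ :=\ \sum_{i\neq j}\lambda_i\lambda_j\,,\qquad\qquad \|\Lambda^2df\|\ =\ \lambda_1\lambda_2\,.
\]
Thus $P(df)$ is twice the trace norm of $\Lambda^2df$.
If $f$ does not increase areas, then $P(df)\leq m(m-1)$.
If $f$ is the Gauss map of a convex hypersurface, then $P(df)=\scal(g)$.
Llarull's argument proves the following statement when $M$ is spin.

\begin{conjecture}\label{C:area}
If $M$ is oriented and $f\colon M\to S^m$ has nonzero degree, then the inequality $\scal(g)>P(df)$ cannot hold everywhere.
\end{conjecture}

\textbf{We do not prove this conjecture.}
We prove sharp spinor-free inequalities for the \emph{critical points} of the energy $\int P(df)$ and of a smooth approximation to it.
What is missing for the conjecture is an existence theory for such critical points: see Remark~\ref{R:missing}.

We allow a weight. For a function $\varphi$ on $M$, put
\[
 d\mu=e^{-\varphi}d\vol_g\,,\qquad \Ric_\varphi=\Ric+\nabla^2\varphi\,,\qquad \scal_\varphi=\scal(g)+2\Delta\varphi-|\nabla\varphi|^2\,.
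\]
Integration by parts gives
\begin{equation}\label{E:total}
 \int_M\scal_\varphi\,d\mu\ =\ \int_M\tr\Ric_\varphi\,d\mu\ =\ \int_M\big(\scal(g)+|\nabla\varphi|^2\big)\,d\mu\,.
\end{equation}

\begin{definition}
For $\eta\geq0$, let
\[
 \ell_i=\sqrt{\lambda_i^2+\eta^2}\,,\qquad T=\sum_i\ell_i\,,\qquad P_\eta(df)=\sum_{i\neq j}\ell_i\ell_j\,.
\]
The map $f$ is \emph{$\eta$-stationary} with respect to $\varphi$ if it is a critical point of $\int_MP_\eta(df)\,d\mu$.
The integrand is smooth when $\eta>0$.
We use $\eta=0$ only for immersions and submersions, near which $P_0=P$ is smooth.
\end{definition}

Our first result is the inequality of Conjecture~\ref{C:area} for stationary immersions.

\begin{theorem}\label{T:immersions}
Let $f\colon M\to S^n$ be an immersion into a unit sphere which is $0$-stationary with respect to $\varphi$. Then
\begin{equation}\label{E:immersions}
 \int_M\scal_\varphi\,d\mu\ \leq\ \int_MP(df)\,d\mu\,.
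\end{equation}
If $m\geq3$, equality holds if and only if $\varphi$ is constant, $(M,g)$ is a positively curved convex hypersurface in an $(m+1)$-dimensional linear subspace of $\RR^{n+1}$, and $f$ is its Gauss map.
\end{theorem}

\begin{corollary}\label{C:immersions}
Suppose in addition that $m\geq3$, that $\scal(g)\geq m(m-1)$, and that $f$ does not increase areas.
Then $f$ is an isometry onto a great $m$-sphere.
\end{corollary}

\begin{remark}
For minimal isometric immersions and constant $\varphi$, Inequality~\eqref{E:immersions} follows from the Gauss equation.
In Theorem~\ref{T:immersions}, no relation between $g$ and the induced metric is assumed.
Nonspin manifolds occur in the theorem when $n>m$.
\end{remark}

A map $M\to S^m$ has critical points unless it is a diffeomorphism, so a formula that tolerates changes of rank is needed.
Our main result provides one.
Choose an orthonormal basis $e_1,\dots,e_m$ of $T_xM$ and orthonormal vectors $\epsilon_i$ tangent to $N$ with $df(e_i)=\lambda_i\epsilon_i$.
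Define a symmetric tensor $h$, diagonal in this basis, and a function $K_f$ by
\begin{equation}\label{E:h}
 h_i=\frac{\lambda_i^2}{\ell_iT}\,,\qquad\qquad K_f=\sum_{i\neq j}h_i\,\lambda_j^2\,\sec_N(\epsilon_i,\epsilon_j)\,.
\end{equation}
Terms with $\lambda_i\lambda_j=0$ are omitted.
The tensor $h$ is smooth and nonnegative, and $\tr h\leq1$.

\begin{theorem}\label{T:Bochner}
Let $\eta>0$, and let $f\colon M\to N$ be $\eta$-stationary with respect to $\varphi$. Then
\[
 \int_M\langle\Ric_\varphi,h\rangle\,d\mu\ \leq\ \int_MK_f\,d\mu\,,
\]
with equality if and only if $\nabla df=0$.
\end{theorem}

\begin{remark}
This is an analogue for areas of the formula of Eells and Sampson~\cite{ES64}.
The closest earlier work known to us concerns the quartic energy $\int|\Lambda^2df|^2$ of the Skyrme and Faddeev models, see~\cite{SS06,Sl14}.
The usual proof of a Bochner inequality uses the convexity of the integrand, and $P_\eta$ is not convex.
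The factor $1/T$ in~\eqref{E:h} is what makes the remainder nonnegative.
\end{remark}

We next apply the formula to Conjecture~\ref{C:area}.
For $C\geq1$ and $\eta>0$, let $\Lambda_{C,\eta}(g,f)$ be the lowest eigenvalue of
\[
 -4\Delta+\scal(g)-C\,P_\eta(df)\,.
\]
A counterexample to the conjecture would have $\Lambda_{C,\eta}>0$ for some $C>1$ and all small $\eta$.
Write the positive normalized eigenfunction as $e^{-\varphi/2}$.
Let $S$ be the symmetric tensor with eigenvalues $(T-\ell_i)\lambda_i^2/\ell_i$ in the basis $e_i$.
We will see that the gradient of $\Lambda_{C,\eta}$ with respect to $g$ is $CS-\Ric_\varphi$.

\begin{theorem}\label{T:improve}
Let $f\colon M\to S^n$ be any map, let $C\geq1$ and $\eta>0$, and put
\[
 \mathcal I\ :=\ \frac{C-1}{3m}\int_M\big(\|\Lambda^2df\|-\eta^2\big)_+\,d\mu\,.
\]
\begin{enumerate}
\item There is a vector field $V$ along $f$ such that every variation with $\dot g=2h$ and $\dot f=V$ satisfies
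$\frac{d}{dt}\Lambda_{C,\eta}\geq2\,\mathcal I$.
\item If $f$ is $\eta$-stationary with respect to $\varphi$, one can take $V=0$, and
\[
 \int_M\|CS-\Ric_\varphi\|_{\mathrm{op}}\,d\mu\ \geq\ \mathcal I\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The variation enlarges the metric, its size is bounded by $0\leq\dot g\leq2g$, and the constant $(C-1)/3m$ is independent of $\eta$, $g$ and $f$.
For the Gauss map of a convex hypersurface, with $C=1$ and $\eta=0$, it is the inverse mean curvature flow.
The idea of enlarging a metric while keeping a stabilized scalar curvature bound is taken from the graph deformations of~\cite{OAI}, which shorten Lipschitz functions.
The use of the lowest eigenvalue and its first variation follows Perelman~\cite{Pe02}.
\end{remark}

For maps to surfaces, stationarity has a geometric meaning.
In that case we get a sharp volume inequality in codimension two that involves only Ricci curvature.

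\begin{theorem}\label{T:fibres}
Let $f\colon M\to\Sigma$ be a submersion onto a closed connected surface, and suppose that all its fibres are minimal.
The fibres have a common volume $v$.
If $\Ric(X,X)\geq\rho\,|X|^2$ for all $X$ orthogonal to the fibres, then
\[
 \rho\,\vol(M)\ \leq\ 2\pi\,\chi(\Sigma)\,v\,.
\]
\end{theorem}

The submersion need not be Riemannian or horizontally conformal.
Equality holds for the product of a round $2$-sphere with any closed manifold.

In Section~\ref{S:Bochner} we derive the Bochner formula and prove Theorem~\ref{T:Bochner}.
Section~\ref{S:immersions} treats stationary immersions.
Theorems~\ref{T:improve} and~\ref{T:fibres} are deduced in Section~\ref{S:applications}.

\section{\bf The Bochner formula}\label{S:Bochner}

In Subsection~\ref{SS:identity} we derive an integral identity valid for every map.
In Subsection~\ref{SS:positivity} we show that its main term is a positive definite quadratic form in $\nabla df$.
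We assume $\eta>0$ in this section.

\subsection{An integral identity}\label{SS:identity}

Write $A=df$, and define
\[
 L=(A^*A+\eta^2)^{1/2},\qquad \hat L=(AA^*+\eta^2)^{1/2},\qquad U=AL^{-1}=\hat L^{-1}A\,.
\]
Then $T=\tr L$ and $h=A^*U/T$.
As a function of $A$, the trace $T$ has gradient $U$.
Hence $\partial_jT=\langle\nabla_jA,U\rangle$, and $P_\eta=T^2-|A|^2-m\eta^2$ has gradient $2(TU-A)$.
Since $m\geq2$, the endomorphism $T-\hat L$ of $f^*TN$ is positive definite.

For a one-form $B$ with values in $f^*TN$, let $\dv_\varphi B=\sum_j(\nabla_jB)e_j-B(\nabla\varphi)$.
We introduce the following sections of $f^*TN$:
\begin{equation}\label{E:notation}
\begin{gathered}
 \tau=\dv_\varphi A\,,\qquad Z=\dv_\varphi U\,,\qquad Y=\tau-U\nabla T\,,\\
 \xi=Y-\hat LZ\,,\qquad E=\dv_\varphi(TU-A)=TZ-Y=(T-\hat L)Z-\xi\,.
\end{gathered}
\end{equation}
The first variation of the energy in the direction $V$ is $-2\int\langle E,V\rangle\,d\mu$.
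So $f$ is $\eta$-stationary exactly when $E=0$.
Because $A=\hat LU$, the section $\xi$ does not depend on $\varphi$.
Finally, set
\begin{equation}\label{E:D}
\begin{gathered}
 G=\langle\nabla A,\nabla U\rangle\,,\qquad Y_0=T(T-\hat L)^{-1}\xi\,,\\
 D=TG-|Y_0|^2-|\nabla T|^2+|U\nabla T|^2\,,\qquad W=\tau+(T-\hat L)^{-1}\hat L\,(Y+Y_0)\,.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:identity}
For every map $f$ and every weight $\varphi$,
\begin{equation}\label{E:identity}
 \int_M\langle\Ric_\varphi,h\rangle\,d\mu\ =\ \int_M\Big(K_f-\frac{D}{T^2}+\frac{\langle W,E\rangle}{T^2}\Big)\,d\mu\,.
\end{equation}
\end{lemma}

\begin{proof}
Our sign convention is $\langle R(X,X')X',X\rangle=\sec(X,X')$ for orthonormal $X,X'$.
The weighted Weitzenb\"ock formula for the closed form $A$ reads
\[
 \sum_j\nabla_j\nabla_jA-\nabla_{\nabla\varphi}A\ =\ \nabla\tau+A\circ\Ric_\varphi-\sum_jR^N(A\,\cdot\,,Ae_j)Ae_j\,.
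\]
Pair it with $B=U/T$ and integrate by parts with respect to $\mu$. This gives
\begin{equation}\label{E:Q}
 \int_M\langle\Ric_\varphi,h\rangle\,d\mu=\int_M(K_f-Q)\,d\mu\,,\qquad Q:=\langle\nabla A,\nabla B\rangle-\langle\tau,\dv_\varphi B\rangle\,.
\end{equation}
We have
\[
 T^2\langle\nabla A,\nabla B\rangle=TG-|\nabla T|^2\,,\qquad T^2\dv_\varphi B=TZ-U\nabla T=Y-U\nabla T+E\,.
\]
Since $\tau=Y+U\nabla T$, it follows that
\[
 T^2Q\ =\ TG-|\nabla T|^2+|U\nabla T|^2-|Y|^2-\langle\tau,E\rangle\,.
\]
By~\eqref{E:notation}, $T\xi=TY-\hat L(Y+E)$.
Equivalently, $Y-Y_0=(T-\hat L)^{-1}\hat LE$.
Substituting $|Y|^2=|Y_0|^2+\langle Y+Y_0,Y-Y_0\rangle$, we obtain $T^2Q=D-\langle W,E\rangle$.
\end{proof}

\subsection{Positivity of the remainder}\label{SS:positivity}

\begin{lemma}\label{L:positivity}
At every point $D\geq0$, with equality only if $\nabla df=0$ at that point.
\end{lemma}

\begin{proof}
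The statement is algebraic.
If $\dim N<m$, add a Euclidean summand to $T_{f(x)}N$ and extend $A$ and $\nabla A$ by zero; this does not change $D$.
We may therefore choose an orthonormal basis of the target consisting of $\epsilon_1,\dots,\epsilon_m$, with $Ae_i=\lambda_i\epsilon_i$, and further vectors $\epsilon_\alpha$, $\alpha>m$.
Latin indices run from $1$ to $m$.
Write $f^i_{jk}$ and $f^\alpha_{jk}$ for the components of $\nabla df$, which are symmetric in $j$ and $k$.
Put $s_i=\lambda_i/\ell_i$ and $c_i=\eta/\ell_i>0$, so that $s_i^2+c_i^2=1$.

Differentiating $L^2=A^*A+\eta^2$ gives $(\nabla_jL)_{ik}=(\lambda_if^i_{kj}+\lambda_kf^k_{ij})/(\ell_i+\ell_k)$.
Differentiating $A=UL$ then gives
\begin{equation}\label{E:dU}
 \langle(\nabla_jU)e_k,\epsilon_i\rangle=\frac{(1+c_ic_k)f^i_{kj}-s_is_kf^k_{ij}}{\ell_i+\ell_k}\,,\qquad
 \langle(\nabla_jU)e_k,\epsilon_\alpha\rangle=\frac{f^\alpha_{kj}}{\ell_k}\,.
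\end{equation}
For $i=k$, the first expression is $c_i^2f^i_{ij}/\ell_i$.
The quadratic form $D/T$ splits into three kinds of blocks, involving disjoint sets of variables.

\emph{Three distinct indices.}
The components $f^i_{jk}$ with $i,j,k$ distinct occur only in $G$.
They contribute the terms
\[
 \frac{(1+c_ic_k)\big((f^i_{kj})^2+(f^k_{ij})^2\big)-2s_is_kf^i_{kj}f^k_{ij}}{\ell_i+\ell_k}\,,
\]
which are positive definite because $1+c_ic_k>s_is_k$.

\emph{Normal components.}
Fix $\alpha>m$.
The contribution to $D/T$ is
\[
 G_\alpha-\frac{T\xi_\alpha^2}{(T-\eta)^2}\,,\qquad\text{where}\quad
 G_\alpha=\sum_{j,k}\frac{(f^\alpha_{kj})^2}{\ell_k}\,,\quad \xi_\alpha=\sum_k\frac{\ell_k-\eta}{\ell_k}f^\alpha_{kk}\,.
\]
By the Cauchy--Schwarz inequality, $\xi_\alpha^2\leq G_\alpha\sum_k(\ell_k-\eta)^2/\ell_k\leq G_\alpha(T-m\eta)$.
Since $T(T-m\eta)<(T-\eta)^2$, this block is positive definite.

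\emph{Repeated indices.}
Fix $i$ and abbreviate $\ell=\ell_i$, $s=s_i$, $c=c_i$.
The variables of this block are $x_k=f^k_{ki}$ for all $k$, and $y_k=f^i_{kk}$ for $k\neq i$.
Their contribution to $D/T$ is
\begin{equation}\label{E:block}
 G_i-\frac{T\xi_i^2}{(T-\ell)^2}-\frac{c^2(\partial_iT)^2}{T}\,,
\end{equation}
where $\partial_iT=\sum_ks_kx_k$ and
\[
 G_i=\sum_k\frac{c_k^2x_k^2}{\ell_k}+\sum_{k\neq i}\frac{(1+cc_k)(x_k^2+y_k^2)-2ss_kx_ky_k}{\ell+\ell_k}\,.
\]
To compute $\xi_i$ we may take $\varphi=0$. Then
\[
 Y_i=c^2x_i+\sum_{k\neq i}(y_k-ss_kx_k)\,,\qquad Z_i=\frac{c^2x_i}{\ell}+\sum_{k\neq i}\frac{(1+cc_k)y_k-ss_kx_k}{\ell+\ell_k}\,.
\]
Using $\ell c=\ell_kc_k$, we find
\begin{equation}\label{E:xi}
 \xi_i=Y_i-\ell Z_i=\sum_{k\neq i}\frac{\ell_ks_k}{\ell+\ell_k}\,z_k\,,\qquad z_k:=s_ky_k-sx_k\,.
\end{equation}
For $k\neq i$ we have $\ell_k\leq T-\ell$, and hence $\ell_k/(\ell+\ell_k)\leq(T-\ell)/T$.
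Therefore
\[
 \sum_{k\neq i}\frac{\ell_k^2s_k^2}{\ell+\ell_k}\ \leq\ \frac{(T-\ell)^2}{T}\,.
\]
Two applications of the Cauchy--Schwarz inequality now give
\[
 \frac{T\xi_i^2}{(T-\ell)^2}\leq\sum_{k\neq i}\frac{z_k^2}{\ell+\ell_k}\,,\qquad\qquad
 \frac{(\partial_iT)^2}{T}\leq\sum_k\frac{s_k^2x_k^2}{\ell_k}\,.
\]
Insert these bounds in~\eqref{E:block}.
The mixed terms $x_ky_k$ cancel.
Using $\ell/\ell_k=c_k/c$, we conclude that~\eqref{E:block} is at least
\[
 \frac{c^4x_i^2}{\ell}+\sum_{k\neq i}\frac{\big(c_k^2+cc_k\big)\,y_k^2+\big(c_k^2+c^2c_k^2+cc_k^3+c_k^3/c\big)\,x_k^2}{\ell+\ell_k}\,.
\]
This form is positive definite.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Bochner}}
For a stationary map, $E=0$ in~\eqref{E:identity}.
The inequality and its equality case follow from Lemma~\ref{L:positivity}.
\hfill$\square$

\section{\bf Stationary immersions}\label{S:immersions}

In this section $f\colon M\to S^n$ is an immersion and $\eta=0$.
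The definitions~\eqref{E:notation} and the formulas~\eqref{E:dU} and~\eqref{E:xi} remain valid, with $s_i=1$ and $c_i=0$.
Now $U\colon TM\to f^*TS^n$ is an isometric embedding of bundles.
We use it as a moving frame.
Lemma~\ref{L:frame} is a twisted and weighted form of the frame identity behind Nester's proof of the positive energy theorem~\cite{Ne89}.

\begin{lemma}\label{L:frame}
Let $q=\sum_{j,k}\langle(\nabla_jU)e_k,(\nabla_kU)e_j\rangle$. Then
\[
 \int_M\big(\scal_\varphi-P(df)\big)\,d\mu\ =\ \int_M\big(|Z|^2-q\big)\,d\mu\,.
\]
\end{lemma}

\begin{proof}
Commuting covariant derivatives gives
\[
 \nabla_kZ=\sum_j(\nabla_j\nabla_kU)e_j-(\nabla_kU)\nabla\varphi+\sum_jR^{S^n}(Ae_k,Ae_j)Ue_j-U(\Ric_\varphi e_k)\,.
\]
Pair this with $Ue_k$, sum over $k$, and integrate by parts.
The left side gives $-\int|Z|^2d\mu$, and the first two terms on the right give $-\int q\,d\mu$.
The last two terms give $\int(P(df)-\tr\Ric_\varphi)\,d\mu$.
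Now use~\eqref{E:total}.
\end{proof}

\begin{lemma}\label{L:pointwise}
At a point where $E=0$ we have $|Z|^2\leq q$.
If $m\geq3$, equality forces $\nabla U=0$ at that point.
\end{lemma}

\begin{proof}
By~\eqref{E:dU}, the components of $\nabla U$ are
\[
 \omega_{j,ik}:=\langle(\nabla_jU)e_k,\epsilon_i\rangle=\frac{f^i_{kj}-f^k_{ij}}{\lambda_i+\lambda_k}\,,\qquad
 \langle(\nabla_jU)e_k,\epsilon_\alpha\rangle=\frac{f^\alpha_{kj}}{\lambda_k}\,.
\]
In particular, $\omega_{j,ik}$ is antisymmetric in $i$ and $k$.
Put $w_{ik}=\omega_{k,ik}$. Then
\[
 q\ =\ \sum_{i\neq k}w_{ik}^2+\sum_{\alpha,j,k}\frac{(f^\alpha_{jk})^2}{\lambda_j\lambda_k}+\sum_{i,j,k\text{ distinct}}\omega_{j,ik}\,\omega_{k,ij}\,.
\]

We first show that the last sum is positive definite in the $\omega_{j,ik}$ with distinct indices.
Consider one triple of indices, say $\{1,2,3\}$, and let $u_1=\omega_{1,23}$, $u_2=\omega_{2,31}$, $u_3=\omega_{3,12}$.
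This triple contributes $-2(u_1u_2+u_2u_3+u_3u_1)$.
The symmetry of $\nabla df$ yields the relation
\[
 (\lambda_2+\lambda_3)u_1+(\lambda_3+\lambda_1)u_2+(\lambda_1+\lambda_2)u_3=0\,.
\]
Eliminating $u_3$, we obtain
\[
 -(\lambda_1+\lambda_2)(u_1u_2+u_2u_3+u_3u_1)=\lambda_2u_1^2+\lambda_1u_2^2+\lambda_3(u_1+u_2)^2\,,
\]
which proves the claim.

Next, $E=0$ means $(T-\hat L)Z=\xi$.
By~\eqref{E:xi} and the formula for $\xi_\alpha$, this says
\[
 Z_i=\sum_{k\neq i}\frac{\lambda_k}{T-\lambda_i}\,w_{ik}\,,\qquad\qquad
 Z_\alpha=\sum_k\frac{\lambda_k}{T}\cdot\frac{f^\alpha_{kk}}{\lambda_k}\,.
\]
Both right sides are convex combinations.
Hence $Z_i^2\leq\sum_{k\neq i}w_{ik}^2$ and $Z_\alpha^2\leq\sum_k(f^\alpha_{kk}/\lambda_k)^2$, and so $|Z|^2\leq q$.

If $m\geq3$, all coefficients in these convex combinations are less than $1$.
Equality then forces every $w_{ik}$, every $f^\alpha_{jk}$, and every $\omega_{j,ik}$ with distinct indices to vanish.
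These account for all components of $\nabla U$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:immersions}}
Inequality~\eqref{E:immersions} follows from Lemmas~\ref{L:frame} and~\ref{L:pointwise}.

Suppose that $m\geq3$ and that equality holds.
Then $\nabla U=0$.
The formulas in the last proof give $Z=0$, hence $U\nabla\varphi=0$, and $\varphi$ is constant.
Since all $f^\alpha_{jk}$ vanish, the immersed submanifold $f(M)$ is totally geodesic.
Thus $f$ is a covering of a great sphere $S^m\subset\RR^{m+1}$, and therefore a diffeomorphism onto it.

Regard $U$ as a one-form with values in $\RR^{m+1}$.
Its exterior derivative is
\[
 dU(X,X')=(\nabla_XU)X'-(\nabla_{X'}U)X-\big(\langle AX,UX'\rangle-\langle AX',UX\rangle\big)f\,.
\]
This vanishes because $U$ is parallel and $A^*U$ is symmetric.
As $M$ is simply connected, $U=d\iota$ for a map $\iota\colon M\to\RR^{m+1}$.
This map is an isometric immersion with unit normal $f$, and its shape operator $L$ is positive definite.
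By Hadamard's theorem, it embeds $M$ as a convex hypersurface.

Conversely, let $f$ be the Gauss map of a positively curved convex hypersurface, and let $\varphi$ be constant.
Then $U$ is the differential of the inclusion, which is parallel.
So $Z=0$ and $\xi=0$, and $f$ is stationary.
The Gauss equation gives $\scal(g)=P(df)$.
\hfill$\square$

\subsection{Proof of Corollary~\ref{C:immersions}}
By~\eqref{E:total} and the hypotheses,
\[
 \int_M\scal_\varphi\,d\mu\ \geq\ m(m-1)\,\mu(M)\ \geq\ \int_MP(df)\,d\mu\,.
\]
So equality holds in Theorem~\ref{T:immersions}, and $\lambda_i\lambda_j=1$ for all $i\neq j$.
Since $m\geq3$, all $\lambda_i$ equal $1$.
Hence $f$ is an isometric diffeomorphism onto a great sphere.
\hfill$\square$

\section{\bf Deformations of the metric and minimal fibres}\label{S:applications}

We begin by comparing the curvature term $K_f$ with the decrease of $P_\eta$ under the deformation $\dot g=2h$.
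This comparison is where the sharp constant of Llarull's inequality appears.

\begin{lemma}\label{L:stress}
For a map $f\colon M\to S^n$ and $\eta>0$,
\[
 \langle S,h\rangle\ \geq\ K_f\,,\qquad\qquad \langle S,h\rangle\ \geq\ \frac1{3m}\big(\|\Lambda^2df\|-\eta^2\big)_+\,.
\]
\end{lemma}

\begin{proof}
Put $p_i=\lambda_i^2/\ell_i=\ell_is_i^2$. Then
\[
 T\langle S,h\rangle=\sum_{i\neq j}\ell_jp_i^2\,,\qquad\qquad TK_f=\sum_{i\neq j}\ell_jp_ip_j\,.
\]
The difference of these two expressions is
\[
 \sum_{i<j}(p_i-p_j)(\ell_jp_i-\ell_ip_j)=\sum_{i<j}\ell_i\ell_j(p_i-p_j)(s_i^2-s_j^2)\,.
\]
It is nonnegative because $p_i$ and $s_i$ are both increasing functions of $\lambda_i$.

For the second inequality, we may assume $\lambda_1\lambda_2>\eta^2$.
Then $\lambda_1>\eta$, so $s_1^3>1/3$.
Since $T\leq m\ell_1$, we get
\[
 \langle S,h\rangle\ \geq\ \frac{\ell_2p_1^2}{T}\ \geq\ \frac{s_1^3\,\lambda_1\lambda_2}{m}\ \geq\ \frac{\lambda_1\lambda_2}{3m}\,.\qedhere
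\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:improve}}
The number $\Lambda_{C,\eta}$ is the minimum of $\int(\scal_\varphi-CP_\eta(df))\,d\mu$ over all weights with $\mu(M)=1$.
It is a simple eigenvalue, so it is differentiable along smooth variations.
By the minimizing property, its derivative may be computed with the measure $\mu$ held fixed.

For fixed $\mu$, Perelman's formula~\cite[\S1.1]{Pe02} states that the derivative of $\int\scal_\varphi\,d\mu$ is $-\int\langle\Ric_\varphi,\dot g\rangle\,d\mu$.
For fixed $f$, the derivative of $P_\eta(df)$ is $-\langle S,\dot g\rangle$.
Hence
\[
 \frac{d}{dt}\Lambda_{C,\eta}\ =\ \int_M\Big(\langle CS-\Ric_\varphi,\dot g\rangle+2C\langle E,\dot f\rangle\Big)\,d\mu\,.
\]
Choose $\dot g=2h$ and $\dot f=V:=W/(CT^2)$, with $W$ as in~\eqref{E:D}.
By Lemma~\ref{L:identity}, the terms containing $E$ cancel, and
\[
 \frac{d}{dt}\Lambda_{C,\eta}\ =\ 2\int_M\Big(\frac{D}{T^2}+\big(\langle S,h\rangle-K_f\big)+(C-1)\langle S,h\rangle\Big)\,d\mu\,.
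\]
Lemmas~\ref{L:positivity} and~\ref{L:stress} now prove Part~(1).

If $E=0$, the choice of $\dot f$ does not affect the derivative.
So we may take $V=0$, and we get $\int\langle CS-\Ric_\varphi,h\rangle\,d\mu\geq\mathcal I$.
Part~(2) follows because $h\geq0$ and $\tr h\leq1$.
\hfill$\square$

\subsection{Proof of Theorem~\ref{T:fibres}}
Give $\Sigma$ any Riemannian metric, with Gauss curvature $\kappa$, and take $\varphi=0$.
The fibres form a smooth family of minimal submanifolds over a connected base, so their volume is a constant $v$.

For a submersion onto a surface, $P(df)=2\lambda_1\lambda_2$.
The coarea formula gives
\[
 \int_MP(df)\,d\vol_g\ =\ 2\int_\Sigma\vol\big(f^{-1}(y)\big)\,dy\,.
\]
A variation of $f$ induces a smooth variation of each fibre, and every fibre is minimal.
Thus $f$ is $0$-stationary, that is, $E=0$ for $\eta=0$.

Since $df$ has constant rank, $L$, $\hat L$ and $U$ converge smoothly as $\eta\to0$.
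In the limit, $T-\hat L$ has the positive eigenvalues $\lambda_2$ and $\lambda_1$.
Consequently Identity~\eqref{E:identity} and the inequality $D\geq0$ both persist for $\eta=0$.

For $\eta=0$, the tensor $h$ has trace one and vanishes on the tangent spaces of the fibres.
Moreover, $K_f=(\kappa\circ f)\,\lambda_1\lambda_2$.
By the coarea formula and the Gauss--Bonnet theorem,
\[
 \rho\,\vol(M)\ \leq\ \int_M\langle\Ric,h\rangle\ \leq\ \int_M(\kappa\circ f)\,\lambda_1\lambda_2\ =\ 2\pi\,\chi(\Sigma)\,v\,.
\]
\hfill$\square$

\begin{remark}\label{R:missing}
Theorem~\ref{T:improve} is a first order statement.
It suggests attacking Conjecture~\ref{C:area} by iterating the deformation, so as to increase $C$ without bound.
This would need steps of uniform size which preserve the degree, and a final obstruction for large $C$.
For the steps, one needs smooth maps that are stationary, or nearly so in a strong sense.
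The integrand $P_\eta$ is not convex, and it grows only linearly along matrices of rank one.
We have not been able to construct such maps, and none of the results above asserts their existence.
\end{remark}

\end{document}
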